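\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}

\title{Outerplanar Vertex Deletion without Modulators: A Short Proof of a Cubic Kernel}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of a Cubic Kernel for Outerplanar Vertex Deletion}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{kernelization, outerplanar graphs, minor obstructions}
\nolinenumbers
\hideLIPIcs

\usepackage{xspace}
\newtheorem{reduction}{Reduction Rule}
\newtheorem*{thmstar}{Theorem}
\newtheorem*{corstar}{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\ensuremath{\mathcal{F}}\xspace}
\newcommand{\opvd}{\textsc{Outerplanar Deletion}\xspace}
\newcommand{\opd}{\mathsf{opd}}

\begin{document}

\maketitle

\begin{abstract}
The \opvd problem asks whether a graph $G$ can be made outerplanar by deleting at most $k$ vertices. Donkers, Jansen, and W\l{}odarczyk [IPEC 2021] showed that every instance can be reduced in polynomial time to an equivalent one whose graph is a minor of $G$ with $\Oh(k^4)$ vertices and edges. Their proof starts from an approximate solution and refines it in several stages into a protrusion decomposition.

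We give a short proof that needs neither an approximate solution nor a tree decomposition, and that improves the bound to $\Oh(k^3)$. A local search on a forest reduces the maximum degree to $\Oh(k^2)$, after which the size of the graph is bounded by counting chords of a circle. It follows that the minor-minimal graphs without an outerplanar deletion set of size $k$ have $\Oh(k^3)$ vertices and edges.
\end{abstract}

\section{Introduction}

\subparagraph*{Background and Motivation}
A kernel for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter. A central test case is \textsc{\F-Minor-Free Deletion}, where at most $k$ vertices may be deleted to destroy all minors from a fixed finite family \F. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} proved that there is a kernel of polynomial size whenever \F has a planar member, but their argument does not reveal the degree of the polynomial. Explicit bounds are known in special cases, including \textsc{Feedback Vertex Set}~\cite{Thomasse}, hitting minors that consist of $c$ parallel edges~\cite{FLMPS}, and deletion to treewidth two~\cite{Schols}.

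We consider \opvd, which is the case $\F=\{K_4,K_{2,3}\}$. Write $\opd(G)$ for the least number of vertices whose deletion makes $G$ outerplanar. Donkers, Jansen, and W\l{}odarczyk~\cite[Theorem 1.1]{DJW} reduce an instance $(G,k)$ to an equivalent instance $(G',k')$, where $k'\le k$, the graph $G'$ is a minor of $G$ with $\Oh(k^4)$ vertices and edges, and $\opd(G')=\opd(G)-(k-k')$ whenever $\opd(G)\le k$. We know of no other proof of this theorem and of no smaller kernel. The later kernel of Lochet and Sharma~\cite{LS} covers more general families containing some $K_{2,p}$, with a bound of $\Oh(k^{10})$ vertices.

\subparagraph*{Results}
We give a short proof of the following strengthening of the theorem of Donkers et al.

\newcommand{\mainthm}{There is a polynomial-time algorithm that transforms an instance $(G,k)$ of \opvd into an equivalent instance $(G',k')$, where $k'\le k$ and $G'$ is a minor of $G$ with $\Oh(k^3)$ vertices and edges. If $\opd(G)\le k$, then $k'=k$ and $\opd(G')=\opd(G)$.}
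\begin{theorem}\label{thm:main}
\mainthm
\end{theorem}

The algorithm is deterministic and consists of three explicit reduction rules. For $k\ge1$ its output has at most $131580\,k(k+3)^2$ vertices and at most that many edges. The quartic bound on obstructions from~\cite{DJW} improves accordingly.

\newcommand{\maincor}{Every graph $G$ that is minor-minimal subject to $\opd(G)>k$ has $\Oh(k^3)$ vertices and edges.}
\begin{corollary}\label{cor:main}
\maincor
\end{corollary}

\subparagraph*{Techniques}
The proof in~\cite{DJW} obtains a deletion set, or modulator, from an approximation algorithm based on linear programming. It enlarges this set three times using tree decompositions, and analyzes the remaining pieces through their block-cut trees and weak duals. We replace all of these steps by two arguments, following the plan of Thomass\'e's kernel for \textsc{Feedback Vertex Set}~\cite{Thomasse}: bound the maximum degree, then count.

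To reduce the degree of a vertex $x$, we connect its neighbors by a forest that has as many leaves as a simple local search can achieve. If the degree is large, this forest exhibits an edge at $x$ that can be deleted. To count, we draw $G-S$ on a circle, where $S$ is a solution that appears only in the analysis. The $\Oh(k^3)$ neighbors of $S$ cut the circle into arcs, and in a reduced graph only a constant number of edges can join two arcs.

Several ingredients are borrowed. Our Rules~\ref{rule:cut} and~\ref{rule:strip} are merged variants of Rules~2 and 4--7 of~\cite{DJW}. We give shorter safeness proofs, but keep their case distinction on the number of deleted vertices. Lemma~\ref{lem:chord} is a variant of one of their lemmas. The idea of applying a local rule after removing the vertices that have $k+4$ disjoint paths to $x$ also comes from~\cite{DJW}. Our forest is a frame in the sense of Bruhn, Heinlein, and Joos~\cite{BHJ}, the greedy packing of subtrees in it appears in~\cite{Bruhn}, and exchanges that increase the number of leaves are familiar from maximum-leaf spanning trees~\cite{LuRavi}.

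\subparagraph*{Organization}
Section~\ref{sec:prelim} collects facts about drawings on a circle. Section~\ref{sec:local} presents the two local rules and the counting argument, and Section~\ref{sec:degree} reduces the degree. These are combined in Section~\ref{sec:wrap}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Graph theory}
Graphs are finite and simple. We write $G-X$ for deleting a vertex set, $G\setminus e$ for deleting an edge, and $V(e)$ for the two ends of $e$. The open and closed neighborhoods of $X$ in $G$ are $N(X)$ and $N[X]$. The \emph{boundary} $\partial H$ of an induced subgraph $H$ of $G$ consists of the vertices of $H$ with a neighbor outside $H$. A path is \emph{long} if it has an interior vertex. A \emph{theta} is a union of three internally disjoint long paths with the same ends, that is, a subdivision of $K_{2,3}$.

\subparagraph*{Outerplanar graphs}
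We use the following classical facts. A graph is outerplanar if and only if it contains neither $K_4$ nor a theta as a subgraph. (This is the characterization of~\cite{CH}, as every proper subdivision of $K_4$ contains a theta.) Outerplanarity can be tested in polynomial time. It is preserved by taking minors, and by taking the union of two graphs that share at most one vertex. An outerplanar graph on $n$ vertices has at most $2n$ edges.

A \emph{solution} for $G$ is a vertex set $S$, of any size, such that $G-S$ is outerplanar. If $G'$ is a minor of $G$ then $\opd(G')\le\opd(G)$, so our safeness proofs only address the other inequality.

\subparagraph*{Drawings on a circle}
In a cyclic order of $V(F)$, two edges of $F$ \emph{cross} if their four ends are distinct and alternate. A \emph{drawing} of $F$ is a cyclic order without crossings. A graph is outerplanar if and only if it has a drawing~\cite{BK}. The vertices of a cycle $D$ appear in every drawing in their order along $D$. Otherwise some edge $uv$ of $D$ would have vertices of $D$ on both sides, and the path $D-\{u,v\}$ would cross it.

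We call $F$ \emph{$(u,v)$-flat} if it has a drawing in which $u$ and $v$ are consecutive.

\begin{observation}\label{obs:glue}
If two $(u,v)$-flat graphs $F_1,F_2$ share only the vertices $u$ and $v$, then $F_1\cup F_2$ is outerplanar. A drawing is obtained by inserting the other vertices of $F_2$ between $u$ and $v$ in the drawing of $F_1$, which keeps all other consecutive pairs of $F_1$ consecutive.
\end{observation}

\begin{lemma}\label{lem:ear}
If an outerplanar graph $F$ has a long $(u,v)$-path with interior $Z$, then $F-Z$ is $(u,v)$-flat.
\end{lemma}
\begin{proof}
Contract $Z$ to a vertex $z$ and delete all edges at $z$ except $zu$ and $zv$. The result has a drawing $z,X_1,u,X_2,v,X_3$, where the $X_i$ are possibly empty intervals. Since nothing crosses $zu$ or $zv$, each edge of $F-Z$ lies within $X_1\cup\{u\}$, within $X_2\cup\{u,v\}$, or within $X_3\cup\{v\}$. Hence $u,X_1,X_2,X_3,v$ is a drawing of $F-Z$.
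\end{proof}

In particular, a graph is $(u,v)$-flat if and only if it is outerplanar after adding a new vertex adjacent to $u$ and $v$. So flatness can be tested in polynomial time.

\begin{lemma}\label{lem:chord}
Let $e$ be a chord of a cycle $D$ in a graph $F$. If $F\setminus e$ and $F[V(D)]$ are outerplanar, then so is $F$.
\end{lemma}
\begin{proof}
Take a drawing of $F\setminus e$. We show that no edge $pq$ crosses $e$. If $p,q\in V(D)$, this holds because $V(D)$ is ordered as in a drawing of $F[V(D)]$. If $p\notin V(D)$, then $p$ lies in an interval that meets $D$ only in its two ends $d,d'$, and $dd'$ is an edge of $D$. As $pq$ does not cross $dd'$, this interval also contains $q$. Hence $pq$ does not cross $e$.
\end{proof}

\section{Compressing subgraphs with a small boundary}\label{sec:local}

The rules in this section modify an outerplanar subgraph with at most four boundary vertices. A solution that spends enough vertices on such a subgraph may as well cut it off.

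\begin{lemma}\label{lem:push}
Let $H$ be an induced outerplanar subgraph of $G$, let $\partial H\subseteq B\subseteq V(H)$, and let $C=V(H)\setminus B$. Let $G'$ be a graph with $G'-C'=G-C$ for some $C'\subseteq V(G')$. If a solution $S$ for $G'$ has at least $|B|-1$ vertices in $B\cup C'$, then $\opd(G)\le|S|$.
\end{lemma}
\begin{proof}
Add vertices of $B$ to $S\setminus C'$ until at most one vertex of $B$ is missing. The resulting set $S'$ has size at most $|S|$. The graph $G-S'$ is the union of a subgraph of $H$ and a subgraph of $G'-S$ that share at most one vertex, so it is outerplanar.
\end{proof}

\subsection{Reducing subgraphs with two neighbors}

\begin{reduction}\label{rule:cut}
Let $C$ be a nonempty connected vertex set such that $H=G[N[C]]$ is outerplanar.
\begin{enumerate}
\item If $|N(C)|\le1$, delete $C$.
\item If $N(C)=\{u,v\}$ with $u\ne v$ and $|C|\ge2$, replace $C$ by a set $C'$ of new vertices, each adjacent to exactly $u$ and $v$. Take $|C'|=1$ if $H$ is $(u,v)$-flat, and $|C'|=2$ otherwise.
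\end{enumerate}
\end{reduction}

\begin{lemma}[Safeness]\label{lem:cut}
Rule~\ref{rule:cut} produces a proper minor $G'$ of $G$ with $\opd(G')=\opd(G)$.
\end{lemma}
\begin{proof}
The first case follows from Lemma~\ref{lem:push} with $B=N(C)$, so consider the second. If $H$ is flat, then $G'$ arises by contracting $C$. Otherwise, adding a vertex $z$ adjacent to $u$ and $v$ to $H$ creates a theta, one of whose paths has the form $p\cdots u\,z\,v\cdots q$. In $G$, contract $p\cdots u$ into $u$, contract $v\cdots q$ into $v$, and contract the interiors of the other two paths to one vertex each. Deleting all superfluous vertices and edges gives $G'$. The minor is proper because $C$ spans an edge and $C'$ does not.

Let $S$ be a solution for $G'$. By Lemma~\ref{lem:push} we may assume that $S$ avoids $C'\cup\{u,v\}$. Then $G-S=H\cup O$, where $O=G'-S-C'$. We show that this graph is outerplanar. The graph $O$ is $(u,v)$-flat by Lemma~\ref{lem:ear}, so if $H$ is flat then Observation~\ref{obs:glue} applies. Otherwise $|C'|=2$, and $O$ has no long $(u,v)$-path since $G'-S$ has no theta. Every component of $O-\{u,v\}$ is then attached to $H$ in at most one vertex, and $H\cup O$ is again outerplanar.
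\end{proof}

\subsection{Reducing fans and ladders}

\begin{definition}\label{def:strip}
A \emph{strip} in $G$ is an induced subgraph $H$ with seven edges $e_i=a_ib_i$, $1\le i\le7$, called \emph{rungs}, and two disjoint paths $P,Q$ in $H$, called \emph{rails}, such that:
\begin{enumerate}
\item $P$ runs from $a_1$ to $a_7$ through $a_1,\dots,a_7$ in order, and $Q$ does the same for $b_1,\dots,b_7$;
\item the $b_i$ are distinct, and the $a_i$ are either all equal (a \emph{fan}) or distinct (a \emph{ladder});
\item $\partial H\subseteq V(e_1)\cup V(e_7)$;
\item $H$ has a drawing in which $a_1,b_1$ are consecutive and $a_7,b_7$ are consecutive.
\end{enumerate}
\end{definition}

\begin{reduction}\label{rule:strip}
Delete the middle rung $e_4$ of a strip.
\end{reduction}

\begin{lemma}[Safeness]\label{lem:strip}
If $e_4$ is the middle rung of a strip in $G$, then $\opd(G\setminus e_4)=\opd(G)$.
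\end{lemma}
\begin{proof}
Let $S$ be a solution for $G'=G\setminus e_4$. We show that $\opd(G)\le|S|$. Put $B=V(e_1)\cup V(e_7)$ and $t=|S\cap V(H)|$. Let $D_{i,j}$ be the cycle formed by $e_i$, $e_j$, and the parts of the rails between them.

If $a_4\in S$, then $S$ is a solution for $G$. The same holds if $S$ avoids $D_{3,5}$, by Lemma~\ref{lem:chord}. If $t\ge|B|-1$, we are done by Lemma~\ref{lem:push}. So assume that $a_4\notin S$, that $S$ meets $D_{3,5}$, and that $1\le t\le|B|-2\le2$. The cycles $D_{1,2},D_{3,5},D_{6,7}$ can intersect only in $a_4$, so $S$ avoids $D_{1,2}$ or $D_{6,7}$, and it avoids both if $t=1$.

Let $X=V(G)\setminus(V(H)\cup S)$. If $S$ avoids $D_{1,2}$, then $G[X\cup V(e_1)]$ and the long path $D_{1,2}\setminus e_1$ together form a subgraph of $G'-S$. By Lemma~\ref{lem:ear},
\begin{equation}\label{eq:flat}
\text{if $S$ avoids $D_{1,2}$, then $G[X\cup V(e_1)]$ is $(a_1,b_1)$-flat.}
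\end{equation}
The symmetric statement holds for $D_{6,7}$ and $e_7$. Two cases remain.

\proofsubparagraph*{Case $t=|B|-2$}
By symmetry, assume that $S$ avoids $D_{1,2}$. Replace $S\cap V(H)$ by the set $R=B\setminus V(e_1)$, which has the same size. What is left of $G$ is the union of $H-R$ and $G[X\cup V(e_1)]$. Both are $(a_1,b_1)$-flat, so the union is outerplanar by Observation~\ref{obs:glue}.

\proofsubparagraph*{Case $t=1$ and $|B|=4$}
Here $H$ is a ladder, and the only vertex of $S$ in $H$ lies on $D_{3,5}$. By reversing the ladder and swapping the rails if necessary, we may assume that $S$ avoids $D_{1,3}$ and $Q$. Suppose that a component $K$ of $G[X]$ has neighbors in both $V(e_1)$ and $V(e_7)$. Walk from $b_3$ along $Q$ to $b_7$, along $e_7$ if needed, and through $K$ to $a_1$ or $b_1$. This long path joins two nonconsecutive vertices of $D_{1,3}$ and is otherwise disjoint from that cycle. It yields a theta in $G'-S$, a contradiction.

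Hence the components of $G[X]$ can be split into two groups, one attached to $H$ only in $V(e_1)$ and the other only in $V(e_7)$. By~\eqref{eq:flat}, its symmetric version, and Observation~\ref{obs:glue}, we can insert the first group between $a_1$ and $b_1$ in the drawing of $H$, and the second between $a_7$ and $b_7$. So even $S\setminus V(H)$ is a solution for $G$.
\end{proof}

\subsection{Counting the vertices of a reduced graph}

The two rules already make the graph linear in the size of the neighborhood of a solution.

\begin{lemma}\label{lem:count}
Suppose that Rule~\ref{rule:cut} does not apply to $G$ and that $G$ has no strip on at most $218$ vertices. Then every solution $S$ for $G$ satisfies $|V(G-S)|\le1827\,|N(S)|$.
\end{lemma}
\begin{proof}
Let $F=G-S$, and call the vertices of $Z=N(S)$ \emph{terminals}. We first note:
\begin{itemize}
\item[$(*)$] If $X\subseteq V(F)\setminus Z$ and $|N(X)|\le2$, then $|X|\le2$ and each vertex of $X$ has two neighbors in $N(X)$.
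\end{itemize}
Indeed, $N[X]\subseteq V(F)$ and Rule~\ref{rule:cut} does not apply, so each component of $G[X]$ is a single vertex with two neighbors. Three of them would give a theta in $F$. In particular $F$ is empty if $Z$ is, so assume that $Z\ne\emptyset$.

Fix a drawing of $F$ and partition it into at most $2|Z|$ \emph{arcs}: each terminal is an arc, and so is each maximal interval of nonterminals. A \emph{link} is an edge of $F$ between different arcs. A vertex is \emph{marked} if it is a terminal or an end of a link.

A maximal interval $X$ of unmarked vertices lies in one arc, and the edges leaving $X$ stay in this arc. Such an edge cannot pass over a marked vertex of the arc, since it would cross a link at that vertex. So the only possible neighbors of $X$ are the marked vertices flanking it, and $(*)$ gives:
\begin{itemize}
\item[$(**)$] A maximal interval of unmarked vertices has at most two vertices, and each of them is adjacent to both flanking vertices.
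\end{itemize}

\begin{claim}
Any two arcs $I,J$ are joined by at most $76$ links.
\end{claim}
\begin{claimproof}
Picture $I$ at the top of the circle and $J$ at the bottom, both ordered from left to right. The links between them do not cross, so they can be listed as $f_i=a_ib_i$ with $a_1\le\dots\le a_m$ in $I$ and $b_1\le\dots\le b_m$ in $J$. For $i\le j$, let $H_{i,j}$ be the subgraph induced by the intervals $[a_i,a_j]$ and $[b_i,b_j]$. Every other vertex of $F$ lies to the left of the chord $f_i$ or to the right of $f_j$. An edge can leave $H_{i,j}$ to the left only from $V(f_i)$, and to the right only from $V(f_j)$. A terminal in $H_{i,j}$ is an entire arc and thus lies in $V(f_i)\cap V(f_j)$. Hence $\partial H_{i,j}\subseteq V(f_i)\cup V(f_j)$ in $G$.

The vertices strictly between $a_i$ and $a_{i+1}$ are unmarked, as a link at such a vertex would stay in $H_{i,i+1}$ and appear in our list between $f_i$ and $f_{i+1}$. By $(**)$ there are at most two of them. Moreover, $[a_i,a_{i+1}]$ contains an $(a_i,a_{i+1})$-path, unless it consists of exactly two nonadjacent vertices. In that case we call $i$ a \emph{gap in $I$}. The same applies to $J$.

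Let $i$ be a gap, say in $I$. Then $a_i$ and $a_{i+1}$ are nonterminals. A neighbor of $a_{i+1}$ to the left of $f_{i+1}$ would lie in $H_{i,i+1}$, so it would be $a_i$ or give a link between $f_i$ and $f_{i+1}$. Hence there is no such neighbor. Likewise, $a_i$ has no neighbor to the right of $f_i$. Consequently, if $i<j$ are gaps (in either arc), then $H_{i+1,j}$ has at most two boundary vertices, one from $f_{i+1}$ and one from $f_j$. By $(*)$ it has at most four vertices and thus at most four links, so $j-i\le4$.

All gaps therefore lie among five consecutive indices. If $m\ge77$, then $\{1,\dots,m-1\}$ contains $36$ consecutive indices that are not gaps. Renumber the corresponding $37$ links as $f_0,\dots,f_{36}$. There is a path in $[a_0,a_{36}]$ through $a_0,\dots,a_{36}$ in order, and likewise in $[b_0,b_{36}]$. These provide rails. If $f_i$ and $f_{i+6}$ share an end for some $0\le i\le30$, then all of $f_i,\dots,f_{i+6}$ share it, and $H_{i,i+6}$ is a fan. Otherwise $H_{0,36}$ is a ladder with rungs $f_0,f_6,\dots,f_{36}$. In both cases the required drawing is inherited from $F$, and the strip has at most $2(37+2\cdot36)=218$ vertices. This contradicts our assumption.
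\end{claimproof}

Form a graph on the arcs by joining two arcs if there is a link between them. The cyclic order of the arcs is a drawing of this graph, so it has at most $4|Z|$ edges. Hence there are at most $304|Z|$ links and at most $609|Z|$ marked vertices. By $(**)$ we get $|V(F)|\le3\cdot609|Z|=1827|Z|$.
\end{proof}

\section{Reducing the maximum degree}\label{sec:degree}

In view of Lemma~\ref{lem:count}, it remains to bound the degrees. Fix an instance $(G,k)$ and a vertex $x$. Let $Y$ be the set of vertices $y\ne x$ that are joined to $x$ by $k+4$ internally disjoint long paths. It can be found by maximum flow computations. A \emph{petal} is a set $W\subseteq V(G)\setminus\{x\}$ such that $G[W\cup\{x\}]$ is not outerplanar.

\begin{reduction}\label{rule:degree}
Delete an edge $e=xv$ if one of the following holds:
\begin{itemize}
\item[(a)] $|Y|>k$, or there are $k+2$ pairwise disjoint petals;
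\item[(b)] $v$ lies in a component of $G-Y-x$ that is not a petal;
\item[(c)] $e$ is the middle rung of a fan in $G-Y$.
\end{itemize}
\end{reduction}

\begin{lemma}[Safeness]\label{lem:degree-safe}
If Rule~\ref{rule:degree} deletes $e$ and $\opd(G\setminus e)\le k$, then $\opd(G)=\opd(G\setminus e)$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum solution for $G\setminus e$. If $x\in S$ then $S$ is a solution for $G$, so assume that $x\notin S$. Then $Y\subseteq S$: for $y\in Y\setminus S$, deleting $e$ and $S$ would destroy at most $k+1$ of the $k+4$ paths and leave a theta. Among pairwise disjoint petals, $S$ meets all except possibly the one containing $v$. So (a) does not hold. In cases (b) and (c), deleting $e$ does not change $\opd(G-Y)$, by Lemma~\ref{lem:push} with $B=\{x\}$ and by Lemma~\ref{lem:strip}, respectively. Therefore
\[
\opd(G)\le|Y|+\opd(G-Y)=|Y|+\opd((G\setminus e)-Y)\le|S|.\qedhere
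\]
\end{proof}

We do not have to recognize all applications of this rule. It suffices to find one when the degree of $x$ is large.

\begin{lemma}\label{lem:degree}
If $x$ has degree greater than $36(k+3)^2$, then an edge to which Rule~\ref{rule:degree} applies can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $G_0=G-Y-x$ and $A=N(x)\setminus Y$. By (a) and (b) we may assume that $|Y|\le k$, that every component of $G_0$ meeting $A$ is a petal, and that there are at most $k+1$ such components.

\proofsubparagraph*{Constructing a forest}
A \emph{leaf} is a vertex of degree at most one. Take a spanning tree of each component of $G_0$ that meets $A$, and repeatedly remove leaves outside $A$. The resulting forest $T$ has one tree in each of these components, contains $A$, and has all its leaves in $A$. We maintain these three properties.

A \emph{segment} is a path $P$ in $T$ whose vertices all have degree two in $T$ and which contains exactly nine vertices $v_0,\dots,v_8$ of $A$, in this order, with $v_0$ and $v_8$ as its ends. Its \emph{core} consists of the vertices strictly between $v_1$ and $v_7$.

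Suppose that $G_0$ has a path $R$ from the core of a segment $P$ to a vertex $q\in V(T)\setminus V(P)$, and that the interior of $R$ avoids $T$. Adding $R$ to $T$ creates exactly one cycle. It follows $P$ from the core to one of its ends, say $v_0$. Remove the edges and the interior vertices of the subpath of $P$ from $v_0$ to $v_1$. This gives a forest with the same three properties. The vertices $v_0$ and $v_1$ have become leaves, and only $q$ can have stopped being one, so the number of leaves has increased. After at most $|V(G)|$ such exchanges, each found by a graph search, we have:
\begin{itemize}
\item[$(\dagger)$] For every segment $P$, each path in $G_0$ from the core of $P$ to $T$ whose interior avoids $T$ ends on $P$.
\end{itemize}

\proofsubparagraph*{Counting leaves}
A vertex of degree $d$ in $T$ has $d$ internally disjoint long paths to $x$, each passing through a leaf. Since $T$ avoids $Y$, its maximum degree is at most $k+3$. Root each tree. As long as possible, choose a lowest vertex whose remaining subtree contains at least three leaves of $T$, and set this subtree aside. Each child contributes at most two leaves, so the subtree contains at most $2(k+3)$ leaves of $T$. It is a petal, since the paths connecting three of these leaves form a theta together with $x$. By (a) we may assume that at most $k+1$ subtrees are set aside. Afterwards, each of the at most $k+1$ trees retains at most two leaves of $T$. So the number $\ell$ of leaves of $T$ satisfies
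\[
\ell\le2(k+3)(k+1)+2(k+1)=2(k+1)(k+4).
\]

\proofsubparagraph*{Counting segments}
At most $2\ell$ vertices of $T$ have degree other than two, and the remaining vertices form at most $2\ell$ paths. Cut disjoint segments from these paths until at most eight vertices of $A$ are left on each. If this gave at most $k+1$ segments, then the degree of $x$ would be at most
\[
|Y|+|A|\le k+18\ell+9(k+1)\le36k^2+190k+153<36(k+3)^2.
\]
So we obtain $k+2$ disjoint segments.

\proofsubparagraph*{Finding a fan}
For each of these segments $P$, let $W_P$ consist of $V(P)$ and all components of $G_0-V(T)$ that have a neighbor in the core of $P$. By $(\dagger)$, all neighbors in $G_0$ of such a component lie on $P$. Hence the sets $W_P$ are pairwise disjoint. If all of them are petals then (a) applies, so let $P$ be a segment for which $G[W_P\cup\{x\}]$ is outerplanar.

In a drawing of this graph, let $U$ be the interval from $v_1$ to $v_7$ that avoids $x$. The cycle formed by $x$ and $P$ appears in its own order, so $U$ meets $P$ exactly in $v_1$, $v_7$, and the core. A vertex of $U\setminus\{v_1,v_7\}$ thus lies in the core or outside $T$. By $(\dagger)$ and the definition of $W_P$, its neighbors in $G-Y$ lie in $W_P\cup\{x\}$. In fact they lie in $U\cup\{x\}$, since no edge crosses $xv_1$ or $xv_7$. In the drawing restricted to $U\cup\{x\}$, the vertex $x$ is consecutive to both $v_1$ and $v_7$. Therefore $G[U\cup\{x\}]$ is a fan in $G-Y$ with rungs $xv_1,\dots,xv_7$, and (c) applies to $xv_4$.
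\end{proof}

\section{Wrapping up}\label{sec:wrap}

\begin{thmstar}[\ref{thm:main}, restated]
\mainthm
\end{thmstar}
\begin{proof}
Let $\Delta=36(k+3)^2$. Keeping $k$ fixed, we repeat the following steps until none is possible: apply Rule~\ref{rule:cut}; apply Rule~\ref{rule:strip} to a strip on at most $218$ vertices; apply Rule~\ref{rule:degree} at a vertex of degree greater than $\Delta$, using Lemma~\ref{lem:degree}. The sets $C$ for Rule~\ref{rule:cut} are found among the components left by deleting at most two vertices, and strips of constant size are found by exhaustive search. Every step passes to a proper minor, so the process takes polynomial time. Let $G^*$ be the final graph. By Lemmas~\ref{lem:cut}, \ref{lem:strip}, and~\ref{lem:degree-safe},
\[
\min\{\opd(G^*),k+1\}=\min\{\opd(G),k+1\}.
\]

Suppose that $G^*$ has a solution $S$ of size at most $k$. At most $k\Delta$ edges are incident with $S$, so by Lemma~\ref{lem:count} the outerplanar graph $G^*-S$ has at most $1827k\Delta$ vertices, and hence at most $3654k\Delta$ edges. Then $G^*$ has at most $3655k\Delta=131580\,k(k+3)^2$ vertices and at most that many edges.

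If $G^*$ satisfies both bounds, we output $(G^*,k)$. Otherwise $\opd(G)>k$. In that case we output the no-instance $(K_4,0)$ if $G$ has a $K_4$ subgraph. If it has none, then it contains a theta, and we output the no-instance $(K_{2,3},0)$. The output graph is always a minor of $G$.
\end{proof}

Since the parameter of a yes-instance is never changed, the bound on obstructions is immediate.

\begin{corstar}[\ref{cor:main}, restated]
\maincor
\end{corstar}
\begin{proof}
Deleting a vertex lowers $\opd$ by at most one, so $\opd(G)=k+1$. On input $(G,k+1)$, Theorem~\ref{thm:main} yields a minor $G'$ of $G$ with $\Oh(k^3)$ vertices and edges and $\opd(G')=k+1$. Minimality forces $G'=G$.
\end{proof}

\section{Conclusion}

We obtained a cubic kernel for \opvd from three reduction rules, none of which refers to an approximate solution. Dell and van Melkebeek~\cite{DvM} rule out kernels with $\Oh(k^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Donkers et al.\ asked whether the distance between this bound and theirs can be reduced, and Theorem~\ref{thm:main} reduces it to a factor of about $k$.

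The remaining factor comes from Lemma~\ref{lem:degree}, where each of $k+1$ petals may use up about $2k$ leaves. Since the bound in Lemma~\ref{lem:count} is linear, a rule reducing the maximum degree to $\Oh(k)$ by minor operations would give a quadratic kernel. We leave open whether such a rule exists.

\end{document}
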